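\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{frontmatter}

\title{{\bf A Short Proof of the Suboptimality\\ of Nonlocal Means on Horizon Images}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maleki, Narayan, and Baraniuk showed that on $n\times n$ Horizon images the risk of nonlocal means is $O(n^{-1}\log^{1/2+\epsilon}n)$ for a suitable tuning, and that the risk of a semi-oracle version is $\Omega(n^{-1})$ under four assumptions on the tuning. We give short proofs of both bounds. The upper bound follows from a concentration inequality and one deterministic use of the Cauchy--Schwarz inequality. The lower bound follows from the first two moments of the numerator of the estimate. It holds for every nonnegative threshold parameter and every patch width up to a constant multiple of $n$, and it covers the actual algorithm as well as the semi-oracle one. We also prove that the risk at a single pixel is bounded, a fact that the original argument uses without proof.
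\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Denoising near edges}

On a piecewise constant image, a denoiser is judged mostly by what it does next to the edges. The nonlocal means (NLM) algorithm of Buades, Coll, and Morel \cite{BCM} tries to avoid blurring them by averaging only pixels whose surrounding patches look alike. Maleki, Narayan, and Baraniuk \cite{MNB} bounded its risk from both sides and concluded that it does not benefit from the smoothness of an edge. We give simpler proofs of their two main results, Theorems 4 and 5 of \cite{MNB}.

\subsection{The minimax framework}

Let $S=\{0,\dots,n-1\}^2$. For $f:[0,1]^2\to[0,1]$ and $p=(i,j)\in S$, let $x_p$ be the average of $f$ over $[\frac in,\frac{i+1}n)\times[\frac jn,\frac{j+1}n)$. We call $j$ the \emph{row} of $p$. The data are
\[
y_p=x_p+z_p,\qquad z_p\ \text{iid}\ N(0,\sigma^2),
\]
with $\sigma>0$ fixed. The \emph{risk} of an estimator $\hat f$ is
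\[
R_n(f,\hat f)=\frac1{n^2}\sum_{p\in S}\E(\hat f_p-x_p)^2 .
\]
Asymptotic notation refers to $n\to\infty$. Implied constants may depend on $\sigma$ and on the parameter $\epsilon$ below, but not on the image or the pixel.

\subsection{Horizon edge model}

For $\alpha\ge1$, the \emph{Horizon class} $H^\alpha(C)$ consists of the images $f_h(t_1,t_2)=\one_{\{t_2<h(t_1)\}}$ whose contour $h$ is $1$-Lipschitz and H\"older smooth of order $\alpha$ with constant $C$ \cite{KT,Don}. We use only that every contour is $1$-Lipschitz and that constant contours are allowed. The minimax risk over this class has order $n^{-2\alpha/(\alpha+1)}$ \cite{KT}, which is $n^{-4/3}$ for $\alpha=2$. A rate of $n^{-1}$ is therefore suboptimal whenever $\alpha>1$.

\subsection{Earlier analyses}

The upper bound in \cite{MNB} is proved by conditioning on agreement with oracle weights, splitting a random ratio into bias, variance, and cross terms, and summing the covariances of overlapping patches. The lower bound uses the Berry--Esseen theorem, Hoeffding's inequality along independent subsequences, and a symmetry between rows, in order to control a random denominator. The companion paper \cite{MNB2} follows the same plan for the lower bound in a continuous model.

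Arias-Castro, Salmon, and Willett \cite{ASW} analyze NLM with a search window on cartoon images and thin features, and clip the estimates to $[0,1]$. Jin, Grama, and Liu \cite{JGL} treat H\"older images. They remove the dependence between weights and data by computing the weights from half of the pixels, which changes the algorithm.

We keep three ideas from \cite{MNB}. Patch distances concentrate uniformly (see also \cite{JGL}), the pixels near the edge are few, and a mismatch in one row of a patch goes undetected with constant probability. Our test image for the lower bound exploits the known difficulty of NLM with rare patches \cite{DAG}. What changes is that the denominator of the estimate no longer has to be approximated: a deterministic bound on it suffices in each direction.

\section{Nonlocal means denoising}

Images are extended periodically, which is the boundary rule used in \cite{MNB}. For an integer $\delta\ge1$ with $2\delta+1\le n$, put
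\[
P=\{-\delta,\dots,\delta\}^2\setminus\{(0,0)\},\qquad M=|P|=4\delta(\delta+1).
\]
The \emph{patch} of an array $v$ at $p$ is the vector $v_{[p]}=(v_{p+u})_{u\in P}$. As in \cite{MNB}, it omits the center. Given a threshold parameter $t\ge0$, NLM and \emph{semi-oracle} NLM (SNLM) select the sets
\begin{align*}
W_p^N&=\{q\in S:\ \|y_{[p]}-y_{[q]}\|^2\le M(2\sigma^2+t)\},\\
W_p^S&=\{q\in S:\ \|x_{[p]}-y_{[q]}\|^2\le M(\sigma^2+t)\},
\end{align*}
where $\|\cdot\|$ is the Euclidean norm. The estimates $\hat f^N_p$ and $\hat f^S_p$ are the averages of $y_q$ over these sets. We drop the superscript when the algorithm is clear. Note that $p\in W_p^N$. If $W_p^S$ is empty, $\hat f^S_p$ may be given any value.

The proofs in \cite{MNB} bound the risk at a pixel by $1$. This is immediate if the estimates are \emph{clipped}, that is, projected onto $[0,1]$, but the definition in \cite{MNB} has no clipping. Both theorems below hold with and without it.

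\section{Main Results}

The first result is Theorem 4 of \cite{MNB}, with the same tuning.

\begin{thm}\label{thm:upper}
Fix $\epsilon>0$. Let $\delta$ be $2\log^{1/2+\epsilon}n$, rounded to an integer, and let $t=2\sigma^2\log^{-\epsilon/2}n$. Then
\[
\sup_{f\in H^\alpha(C)}R_n(f,\hat f^N)=O\!\left(\frac{\log^{1/2+\epsilon}n}{n}\right).
\]
\end{thm}

The bound is the fraction of pixels whose patch meets an edge. All the other pixels together contribute no more than a constant times this.

Theorem 5 of \cite{MNB} gives the lower bound $\Omega(n^{-1})$ for SNLM under four assumptions: (A1) $\delta\to\infty$; (A2) $t>0$; (A3) patches that differ in half of their pixels are rarely matched; (A4) $\delta=O(n^{0.3})$. The next result contains it, and needs neither A1 nor A3.

\begin{thm}\label{thm:lower}
There is a constant $c=c(\sigma)>0$ such that, whenever $1\le\delta\le cn$ and $t\ge0$, both $\hat f=\hat f^S$ and $\hat f=\hat f^N$ satisfy
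\[
\sup_{f\in H^\alpha(C)}R_n(f,\hat f)\ge\frac cn .
\]
\end{thm}

The bound is witnessed by an image with a single bright row. A patch centered on that row differs from the background in $2\delta\approx\sqrt M$ entries, and the noise in a squared patch distance also has order $\sqrt M$. So a constant fraction of the background is averaged into the row.

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{thm:upper}}

We use the Gaussian concentration inequality \cite[Theorem 5.6]{BLM}: if $F$ is a $K$-Lipschitz function of a standard Gaussian vector, then $\P(|F-\E F|>r)\le2e^{-r^2/(2K^2)}$. It applies whether or not two patches overlap.

\begin{lem}\label{lem:conc}
Let $n\ge3$ and $F=\|v+Az\|$, where $v$ is a fixed vector and $A$ is a linear map of norm at most $2$. Then
\[
\P\left(\big|F-\sqrt{\E F^2}\big|>16\sigma\sqrt{\log n}\right)\le2n^{-18}.
\]
\end{lem}

\begin{proof}
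We have $\P(|F-\E F|>\sigma r)\le2e^{-r^2/8}$. Integration gives ${\rm Var}\,F\le16\sigma^2$, so $0\le\sqrt{\E F^2}-\E F\le4\sigma$. Now take $r=12\sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $b\in\{0,1\}$, let $I_b$ be the set of pixels $p$ such that $x=b$ at $p$ and throughout $p+P$. Let $B$ be the set of remaining pixels. Since $h$ is $1$-Lipschitz, a pixel $(i,j)\in B$ either has a patch that wraps around the border or satisfies $|j-nh(i/n)|\le2\delta+2$. Hence $|B|=O(n\delta)$.

For $p\ne q$ we have $\E\|y_{[p]}-y_{[q]}\|^2=\|x_{[p]}-x_{[q]}\|^2+2\sigma^2M$. By Lemma \ref{lem:conc} and the union bound, there is an event $G$ with $\P(G^c)\le2n^{-14}$ on which, for all $p\ne q$,
\[
\left|\frac{\|y_{[p]}-y_{[q]}\|}{\sqrt M}-\sqrt{\frac{\|x_{[p]}-x_{[q]}\|^2}{M}+2\sigma^2}\,\right|\le\gamma:=16\sigma\sqrt{\frac{\log n}{M}} .
\]
Since $\gamma=O(\log^{-\epsilon}n)=o(t)$ and $t\to0$, for large $n$ we have
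\begin{equation}\label{eq:gap}
\sqrt{2\sigma^2}+\gamma\le\sqrt{2\sigma^2+t}<\sqrt{2\sigma^2+1}-\gamma .
\end{equation}
Thus on $G$ every $p\in I_b$ satisfies $I_b\subseteq W_p\subseteq I_b\cup B$. Put $Z_b=\sum_{q\in I_b}z_q$. For such a pixel, the Cauchy--Schwarz inequality and $|W_p|=|I_b|+|W_p\cap B|$ give
\begin{equation}\label{eq:key}
(\hat f_p-b)^2=\frac{\big(Z_b+\sum_{q\in W_p\cap B}(y_q-b)\big)^2}{|W_p|^2}
\le\frac1{|I_b|}\Bigg(\frac{Z_b^2}{|I_b|}+\sum_{q\in B}(y_q-b)^2\Bigg).
\end{equation}
The right side involves neither $p$ nor the selected set. Summing over $p\in I_b$ cancels the factor $1/|I_b|$, however small $I_b$ is. Therefore
\[
\E\Big[\one_G\sum_{p\in I_b}(\hat f_p-b)^2\Big]\le\sigma^2+(1+\sigma^2)|B| .
\]
Off $G$ we use $(\hat f_p-x_p)^2\le\sum_{q\in S}(y_q-x_p)^2$. By Cauchy--Schwarz, this event contributes $O(n^4\P(G^c)^{1/2})=o(1)$ to $n^2R_n$. Clipping can only reduce these errors.

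Finally, each pixel of $B$ has risk $O(1)$. With clipping the risk is at most $1$, and without clipping the bound is Proposition \ref{prop:bounded} in Section \ref{sec:unclipped}. Altogether $n^2R_n(f,\hat f^N)=O(1+|B|)=O(n\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We first check that a mismatch in one row is missed with constant probability. We then bound two moments of the numerator of the estimate.

\begin{lem}\label{lem:pass}
There is $\eta=\eta(\sigma)\in(0,1]$ with the following property. If $\delta\ge1$, $\tau^2\in\{\sigma^2,2\sigma^2\}$, $\zeta\sim N(0,\tau^2I_M)$, and $\|v\|^2=2\delta$, then $\P(\|v+\zeta\|^2\le M\tau^2)\ge\eta$.
\end{lem}

\begin{proof}
The probability is positive, and by rotation invariance it depends only on $\delta$ and $\tau$. Write
\[
\frac{\|v+\zeta\|^2-M\tau^2}{\sqrt M}=\frac{\|\zeta\|^2-M\tau^2}{\sqrt M}+\frac{2\langle v,\zeta\rangle}{\sqrt M}+\frac{2\delta}{\sqrt M}.
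\]
As $\delta\to\infty$, the three terms converge in law to $N(0,2\tau^4)$, $0$, and $1$. So the probability has a positive limit, and hence a positive infimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $c=\eta^4/(256(1+\sigma)^2)$ and take $h\equiv1/n$. Then $x=1$ on row $0$ and $x=0$ elsewhere. Fix $p$ in row $0$ and, for either algorithm, consider
\[
X=\sum_{q\in W_p}(1-y_q)=|W_p|\,(1-\hat f_p).
\]
Suppose that the row of $q$ is at cyclic distance more than $2\delta$ from row $0$. Then $x_q=0$ and $\|x_{[p]}-x_{[q]}\|^2=2\delta$. Moreover, the sets $p+P$, $q+P$, and $\{q\}$ are disjoint. So the event $\{q\in W_p\}$ is independent of $z_q$, and it has probability at least $\eta$ by Lemma \ref{lem:pass}. Such a pixel contributes at least $\eta$ to $\E X$. There are at most $5\delta n$ other pixels, and each contributes at least $-\E|z_q|\ge-\sigma$. Since $\delta\le cn$,
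\[
\E X\ge\eta n^2-5(1+\sigma)\delta n\ge\frac{\eta n^2}2 .
\]
Also $\E X^2\le n^2\sum_{q\in S}\E(1-y_q)^2\le(1+\sigma)^2n^4$. The Paley--Zygmund argument, namely $\E X\le a+(\E X^2\,\P(X>a))^{1/2}$ with $a=\eta n^2/4$, now gives
\[
\P\left(X>\frac{\eta n^2}4\right)\ge\frac{\eta^2}{16(1+\sigma)^2}.
\]
On this event $0<|W_p|\le n^2$, so $1-\hat f_p>\eta/4$. This remains true after clipping. Hence each of the $n$ pixels of row $0$ has risk at least $c$, and $R_n(f_h,\hat f)\ge c/n$.
\end{proof}

\subsection{An edge far from the border}

This subsection is not needed for either theorem. It shows that the same numerator also handles the test image of \cite{MNB}, in which $h\equiv1/2$ and $n$ is even.

Consider unclipped SNLM at a pixel $p$ in row $n/2$, where $x_p=0$. Then $\P(q\in W_p)=\pi(m_q)$, where $m_q=\|x_{[p]}-x_{[q]}\|^2$ and $\pi$ is decreasing. Assume that $\delta^2=O(n)$ and $\pi(\delta(2\delta+1))=O(1/n)$. The second condition plays the role of A3, which is used in \cite{MNB} to discard rows far from the edge.

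Let $\mu_b$ be the expected number of selected pixels with $x_q=b$. For $1\le k\le\delta$, we have $m_q=k(2\delta+1)$ on row $n/2+k$ and $m_q=k(2\delta+1)-1$ on row $n/2-k$. Above row $n/2+\delta$ we have $m_q\ge\delta(2\delta+1)$. So $\mu_1\ge\eta n$ by Lemma \ref{lem:pass}, and $\mu_0\le\mu_1+O(n)$. Pixels with disjoint patches are selected independently, and thus
\[
\E|W_p|^2\le(\mu_0+\mu_1)^2+(4\delta+1)^2(\mu_0+\mu_1)=O(\mu_1^2).
\]
Since $\{q\in W_p\}$ is independent of $z_q$, we have $\E(|W_p|\hat f_p)=\mu_1$. Cauchy--Schwarz gives $\E\hat f_p^2\ge\mu_1^2/\E|W_p|^2=\Omega(1)$, so the risk is again $\Omega(n^{-1})$.

\section{Unclipped NLM Estimates}\label{sec:unclipped}

This section supplies the bound on the risk at a single pixel, which is taken for granted in \cite{MNB}. It can be skipped if the estimates are clipped. Without clipping, one has to rule out that the data-dependent set $W_p$ favors pixels with large noise.

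\begin{prop}\label{prop:bounded}
Let $\delta$ be as in Theorem \ref{thm:upper}. Then unclipped NLM satisfies $\E(\hat f_p-x_p)^2=O(1)$, uniformly in $x\in[0,1]^S$, $p\in S$, and $t\ge0$.
\end{prop}

Fix $p$, let $n$ be large, and let $\xi\sim N(0,\sigma^2)$. Write
\[
g_q=\|y_{[p]}-y_{[q]}\|^2,\qquad T=M(2\sigma^2+t),\qquad N_a=|\{q:g_q\le T+a\}|,
\]
so that $N_0=|W_p|\ge1$. Set
\[
\lambda=\log\log n,\qquad L=3\sigma\sqrt{\log n},\qquad\kappa=8\lambda(1+2L).
\]
The event $H=\{\max_q|z_q|\le L\}$ has $\P(H^c)\le2n^{-5/2}$. The first lemma below is a leave-one-out bound with an enlarged denominator. The second shows that the enlargement rarely matters.

\begin{lem}\label{lem:loo}
For every measurable $\phi\ge0$,
\begin{equation}\label{eq:loo1}
\E\,\frac{\sum_{q\in W_p}\phi(z_q)}{N_0+M}\le2\,\E\phi(\xi).
\end{equation}
Furthermore,
\begin{equation}\label{eq:loo2}
\E\,\frac{\one_H\sum_{q\in W_p}z_q^2\one_{\{|z_q|\le\lambda\}}}{N_{2\kappa}}\le2\sigma^2 .
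\end{equation}
\end{lem}

\begin{proof}
Let $J$ be an interval. Suppose that $0\le F(z)\le F'(z')$ whenever $z$ and $z'$ agree outside coordinate $q$ and $z_q,z'_q\in J$, and that $F'\ge0$. Conditioning on the other coordinates gives
\begin{equation}\label{eq:swap}
\E\big[\phi(z_q)\one_{\{z_q\in J\}}F\big]\le\frac{\E\phi(\xi)}{\P(\xi\in J)}\,\E F'.
\end{equation}

If $q\notin p+P$, then changing $z_q$ leaves $g_q$ fixed and changes at most $M$ other distances. So \eqref{eq:swap} applies with $J=\R$, $F=\one_{\{g_q\le T\}}/(N_0+M)$, and $F'=\one_{\{g_q\le T\}}/N_0$. These functions $F'$ sum over $q$ to at most $1$. Each of the $M$ pixels $q\in p+P$ contributes at most $\E\phi(\xi)/M$. This proves \eqref{eq:loo1}.

On $H$, changing any $z_q$ within $J=[-\lambda,\lambda]$ changes at most two entries of each vector $y_{[p]}-y_{[r]}$, each by at most $2\lambda$. All entries stay bounded by $1+2L$, so every $g_r$ changes by at most $\kappa$. Thus \eqref{eq:swap} applies with $\phi(u)=u^2$, $F=\one_H\one_{\{g_q\le T\}}/N_{2\kappa}$, and $F'=\one_{\{g_q\le T+\kappa\}}/N_\kappa$. These functions $F'$ sum to $1$, and $\P(\xi\in J)\ge1/2$. This proves \eqref{eq:loo2}.
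\end{proof}

The next proof obtains anticoncentration from a small dilation of the noise, a device used systematically by Chatterjee \cite{Cha}. We need Pinsker's inequality \cite{BLM}: the total variation distance between two laws is at most $\sqrt{D/2}$, where $D$ is their Kullback--Leibler divergence.

\begin{lem}\label{lem:stable}
$\P(N_0<M,\ N_{2\kappa}>2N_0)=O(\lambda^2\log^{-\epsilon}n)$.
\end{lem}

\begin{proof}
Let $z^{(s)}$ be $z$ with its coordinates in $p+P$ multiplied by $s$, and let $g_q(s)$ be the resulting value of $g_q$. This is a convex function of $s$. For $q\ne p$ we have $\E g_q(1)-\E g_q(0)\ge\sigma^2M$, and both means are $O(M)$. Since $\log n=o(M)$, Lemma \ref{lem:conc} shows that, with probability at least $1-4n^{-16}$,
\[
g_q(1)-g_q(0)\ge\sigma^2M/2\qquad\text{for all }q\ne p.
\]
Take $s=1+4\kappa/(\sigma^2M)$. On this event convexity gives $g_q(s)\ge g_q(1)+2\kappa$ for all $q\ne p$, and therefore $N_{2\kappa}(z^{(s)})\le N_0(z)$.

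The divergence of the law of $z^{(s)}$ from that of $z$ is $M(\frac{s^2-1}2-\log s)\le M(s-1)^2$. So their total variation distance is at most $(s-1)\sqrt M=O(\lambda\log^{-\epsilon}n)$. The function $\psi(k)=\log_2\min(k,2M)$ is nondecreasing, and $0\le\psi(k)=O(\lambda)$ for $k\ge1$. Hence
\begin{align*}
\E\psi(N_{2\kappa}(z))&\le\E\psi(N_{2\kappa}(z^{(s)}))+O(\lambda^2\log^{-\epsilon}n)\\
&\le\E\psi(N_0(z))+O(\lambda^2\log^{-\epsilon}n).
\end{align*}
The difference $\psi(N_{2\kappa})-\psi(N_0)$ is nonnegative, and it is at least $1$ on the event in the statement. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We have $(\hat f_p-x_p)^2\le2+2N_0^{-1}\sum_{q\in W_p}z_q^2$. Write this average of $z_q^2$ as $U+V$, where $U$ collects the terms with $|z_q|\le\lambda$. Since $N_0+M\le(M+1)N_0$ and $M=e^{O(\lambda)}$, inequality \eqref{eq:loo1} gives
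\[
\E V\le2(M+1)\,\E\big[\xi^2\one_{\{|\xi|>\lambda\}}\big]=O\big(Me^{-\lambda^2/(4\sigma^2)}\big)=o(1).
\]
The event $\{N_0\ge M\}$ contributes at most $4\sigma^2$ to $\E U$, by \eqref{eq:loo1}. The event $H\cap\{N_{2\kappa}\le2N_0\}$ contributes at most $4\sigma^2$, by \eqref{eq:loo2}. Outside these two events we use $U\le\lambda^2$, and Lemma \ref{lem:stable} bounds the contribution by $O(\lambda^4\log^{-\epsilon}n)+\lambda^2\P(H^c)=o(1)$.
\end{proof}

\section{Discussion}

Each of the two bounds rests on an elementary estimate for the number of selected pixels. In the upper bound it is at least $|I_b|$, which is exactly the number of pixels over which \eqref{eq:key} is summed. In the lower bound it is at most $n^2$, which already has the same order as the expected numerator.

For clipped estimates, the proof of Theorem \ref{thm:upper} uses the tuning only through \eqref{eq:gap}. That condition also holds for $t=1/2$ and $\delta=\lceil K\sqrt{\log n}\rceil$, where $K=K(\sigma)$ is large. Together with Theorem \ref{thm:lower}, this places the risk of clipped NLM, optimally tuned over $\delta\le cn$ and $t\ge0$, between constant multiples of $n^{-1}$ and $n^{-1}\sqrt{\log n}$. We have not determined whether the remaining logarithmic factor is necessary.

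\begin{thebibliography}{10}

\bibitem{BCM} A.~Buades, B.~Coll, J.-M.~Morel, A review of image denoising algorithms, with a new one, Multiscale Model. Simul. 4 (2005) 490--530.

\bibitem{MNB} A.~Maleki, M.~Narayan, R.~G.~Baraniuk, Suboptimality of nonlocal means for images with sharp edges, Appl. Comput. Harmon. Anal. 33 (2012) 370--387. Theorem numbers refer to arXiv:1111.5867.

\bibitem{KT} A.~Korostelev, A.~Tsybakov, Minimax Theory of Image Reconstruction, Lecture Notes in Statistics, Springer, 1993.

\bibitem{Don} D.~L.~Donoho, Wedgelets: nearly minimax estimation of edges, Ann. Statist. 27 (1999) 859--897.

\bibitem{MNB2} A.~Maleki, M.~Narayan, R.~G.~Baraniuk, Anisotropic nonlocal means denoising, arXiv:1112.0311.

\bibitem{ASW} E.~Arias-Castro, J.~Salmon, R.~Willett, Oracle inequalities and minimax rates for non-local means and related adaptive kernel-based methods, arXiv:1112.4434.

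\bibitem{JGL} Q.~Jin, I.~Grama, Q.~Liu, Convergence theorems for the non-local means filter, arXiv:1211.6143.

\bibitem{DAG} V.~Duval, J.-F.~Aujol, Y.~Gousseau, A bias-variance approach for the nonlocal means, SIAM J. Imaging Sci. 4 (2011) 760--788.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart, Concentration Inequalities: A Nonasymptotic Theory of Independence, Oxford University Press, 2013.

\bibitem{Cha} S.~Chatterjee, A general method for lower bounds on fluctuations of random variables, Ann. Probab. 47 (2019) 2140--2171.

\end{thebibliography}

\end{document}
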